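# A short proof that conformal changes preserve Lorentzian pre-length spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzano, Mosani, Sämann and Zoghlami showed that the class of intrinsic, quasi-strongly causal Lorentzian pre-length spaces is closed under conformal changes, and that being conformally related is an equivalence relation on it. We give a short, self-contained proof under the same hypotheses. The key step is the identity $\tau_\Omega(p,q)=\sup_{x\gg p}\tau_\Omega(x,q)$ for the conformal time separation. Together with its time dual, it yields both lower semicontinuity and the reverse triangle inequality. As an application, we show that a conformal change of an intrinsic space with locally finite time separation is again an intrinsic Lorentzian pre-length space, without any causality assumption.

## 1 Introduction

Rescaling a spacetime metric $g$ to $\Omega^2g$ changes proper times and leaves the light cones fixed. This operation underlies much of causality theory, as well as Penrose's description of infinity. One would therefore like to have it in the Lorentzian pre-length spaces of Kunzinger and Sämann [KS18], where the metric tensor is replaced by a time separation function $\tau$.

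Manzano, Mosani, Sämann and Zoghlami [MMSZ25] provided such a construction. They weight the length of causal curves by a positive continuous function $\Omega$ and maximise it to obtain a function $\tau_\Omega$. Their main result says that, for intrinsic and quasi-strongly causal spaces:

* $\tau_\Omega$ defines a Lorentzian pre-length space of the same class, with the same causal and timelike relations;
* the length induced by $\tau_\Omega$ is the weighted length, and $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$;
* being conformally related is an equivalence relation.

The purpose of this note is to prove all of this by a shorter route, based on the formula

$$
\tau_\Omega(p,q)=\sup_{x\in I^+(p)}\tau_\Omega(x,q)=\sup_{y\in I^-(q)}\tau_\Omega(p,y). \tag{1.1}
$$

Its proof involves one end of one curve and a single chain of inequalities. Once it is known, the openness of the sets $I^\pm$ gives lower semicontinuity, and push-up gives the reverse triangle inequality.

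Several ingredients come from earlier work. Proving lower semicontinuity by moving the endpoints inwards along a curve is classical for spacetimes; see [O'N83, Lemma 14.17] and, for continuous metrics, [Lin23, Thm. 3.3]. The closest argument is that of [MMSZ25, Prop. 3.11], and we know of no other proof in the present setting. From it we take the ideas of discarding an initial piece of zero length and of comparing $\tau_\Omega$ with $\tau$ near the new endpoint. The definitions and the elementary Lemma 3.3 below are also from [MMSZ25], and Lemma 3.4 is a version of their Lemma 3.10 with both endpoints free. Our contribution is to isolate (1.1) and reduce the axioms to it, and to obtain all the length identities from one termwise comparison. No result of these papers is used without proof.

Section 2 fixes the setting. In Section 3.1 we compare our argument with the original one, and in Section 3.2 we introduce the conformal length. The main result is proved in Section 3.3 (Theorem 3.6) and Section 3.4 (Theorem 3.8). Section 4 treats spaces without a causality condition, and Section 5 closes with a question.

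## 2 Preliminaries

We recall the notions we need from [KS18, MMSZ25]. Throughout, $\sup\emptyset=0$.

**Definition 2.1 (Lorentzian pre-length space).** A *Lorentzian pre-length space* $(X,d,\ll,\le,\tau)$ consists of a metric space $(X,d)$, a reflexive and transitive relation $\le$, a transitive relation $\ll$ contained in $\le$, and a function $\tau\colon X\times X\to[0,\infty]$ such that

1. $\tau$ is lower semicontinuous;
2. $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ whenever $x\le y\le z$;
3. $\tau(x,y)>0$ if and only if $x\ll y$. In particular, $\tau(x,y)=0$ if $x\not\le y$.

By (1) and (3), the sets $I^+(x)=\{y:x\ll y\}$ and $I^-(x)=\{y:y\ll x\}$ are open. By (2) and (3), *push-up* holds: each of $x\le y\ll z$ and $x\ll y\le z$ implies $x\ll z$.

**Definition 2.2 (Causal curves, length).** A *causal curve* is a continuous map $\gamma\colon[a,b]\to X$ with $\gamma(s)\le\gamma(t)$ for $s<t$. Its *length* is

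$$
L^\tau(\gamma)=\inf\sum_{i=0}^{n-1}\tau(\gamma(t_i),\gamma(t_{i+1})),
$$

where the infimum runs over all partitions $a=t_0<\dots<t_n=b$.

**Definition 2.3 (Intrinsic and quasi-strongly causal spaces).** The space $X$ is *intrinsic* if, for all $x,y$, the value $\tau(x,y)$ is the supremum of the lengths of the causal curves from $x$ to $y$. It is *quasi-strongly causal* if every neighbourhood $U$ of a point contains an open neighbourhood $V$ of that point such that all causal curves with endpoints in $V$ lie in $U$.

Strong causality, meaning that the diamonds $I^+(x)\cap I^-(y)$ form a subbasis of the topology, implies quasi-strong causality: by push-up, a finite intersection of diamonds serves as $V$.

**Remark 2.4.** Constant causal curves are excluded in [MMSZ25]. We allow them, so that restrictions of causal curves are causal. This loses nothing. In a quasi-strongly causal space, a causal curve from $x$ to $x$ lies in every neighbourhood of $x$ and is therefore constant. If the space is also intrinsic in the sense of [MMSZ25], then $\tau(x,x)=0$ for all $x$. Constant curves then have length zero for all the length functionals below and affect none of the suprema.

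## 3 Conformal changes of Lorentzian pre-length spaces

### 3.1 Comparison with the previous proof

In [MMSZ25, Prop. 3.11], lower semicontinuity is proved along sequences. The case $p=q$ is handled separately, both ends of a curve are trimmed simultaneously, and several successive limits are taken. The identity between the weighted length and the $\tau_\Omega$-length (Lemma 3.12 there) is obtained from almost maximising curves. The rule for successive changes (Prop. 3.13 there) then needs a further argument based on uniform continuity. Below, the first of these arguments is replaced by (1.1), and the other two by the single estimate (3.4).

Formula (1.1) also covers a case that the original proof of the reverse triangle inequality [MMSZ25, Prop. 3.8] does not address. That proof concatenates curves joining $x\le y\le z$, but under the hypotheses of the theorem such curves need not exist.

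**Example 3.1.** Remove the origin from the Minkowski plane and restrict $d,\ll,\le,\tau$ to what remains. This space is quasi-strongly causal. It is also intrinsic, since a timelike segment through the origin can be bent slightly with arbitrarily small loss of length. However, no causal curve joins the points $(-1,-1)\le(1,1)$.

### 3.2 Conformal length and its elementary properties

From now on, $X$ is a Lorentzian pre-length space and $\Omega$ is a *conformal factor*, that is, a continuous function $X\to(0,\infty)$.

**Definition 3.2 (Conformal length and time separation, [MMSZ25]).** For a causal curve $\gamma\colon[a,b]\to X$ and a partition $\sigma=\{t_i\}_{i=0}^n$ of $[a,b]$, put

$$
V^\tau_{\Omega,\sigma}(\gamma)=\sum_{i=0}^{n-1}\Big(\max_{[t_i,t_{i+1}]}\Omega\circ\gamma\Big)\,\tau(\gamma(t_i),\gamma(t_{i+1})),
\qquad
L^\tau_\Omega(\gamma)=\inf_\sigma V^\tau_{\Omega,\sigma}(\gamma).
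$$

Let $\tau_\Omega(x,y)$ be the supremum of $L^\tau_\Omega(\gamma)$ over the causal curves $\gamma$ from $x$ to $y$, and write $X_\Omega=(X,d,\ll,\le,\tau_\Omega)$.

Note that $L^\tau_1=L^\tau$, so $X$ is intrinsic exactly when $\tau_1=\tau$.

**Lemma 3.3.** *Let $\gamma\colon[a,b]\to X$ be a causal curve.*

1. *The infimum defining $L^\tau_\Omega(\gamma)$ may be restricted to the refinements of any fixed partition. Moreover, $L^\tau_\Omega(\gamma)=L^\tau_\Omega(\gamma|_{[a,c]})+L^\tau_\Omega(\gamma|_{[c,b]})$ for $a<c<b$.*
2. *If $0<m\le\Omega\circ\gamma\le M<\infty$, then $mL^\tau(\gamma)\le L^\tau_\Omega(\gamma)\le ML^\tau(\gamma)\le M\tau(\gamma(a),\gamma(b))$.*
3. *If there are causal curves from $x$ to $y$ and from $y$ to $z$, then $\tau_\Omega(x,z)\ge\tau_\Omega(x,y)+\tau_\Omega(y,z)$.*
4. *If $X$ is intrinsic, then $\tau_\Omega(x,y)>0$ if and only if $x\ll y$. In that case there is a causal curve from $x$ to $y$.*

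*Proof.* Adding a point to $\sigma$ does not increase $V^\tau_{\Omega,\sigma}(\gamma)$, by the reverse triangle inequality for $\tau$ and because a maximum cannot increase on a subinterval. This gives the first claim in (1), and the second follows by considering the refinements of $\{a,c,b\}$. For (2), compare the sums term by term and use the partition $\{a,b\}$ for the last inequality. For (3), concatenate curves, apply (1) and take suprema. Finally, (2) shows that $L^\tau_\Omega$ and $L^\tau$ are positive on the same curves, which gives (4). ∎

### 3.3 Closure under conformal changes

In this subsection, $X$ is intrinsic and quasi-strongly causal. We first compare $\tau_\Omega$ with $\tau$ near the diagonal.

**Lemma 3.4 (Local comparison).** *Let $\lambda>1$. Every point of $X$ has an open neighbourhood $V$ such that*

$$
\lambda^{-1}\,\Omega(w)\,\tau(x,y)\le\tau_\Omega(x,y)\le\lambda\,\Omega(w)\,\tau(x,y)\qquad\text{for all }x,y,w\in V. \tag{3.1}
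$$

*Proof.* Choose a neighbourhood $U$ on which any two values of $\Omega$ have ratio at most $\lambda$, and take $V\subseteq U$ as in Definition 2.3. Every causal curve $\eta$ from $x$ to $y$ lies in $U$, so Lemma 3.3(2) gives

$$
\lambda^{-1}\Omega(w)L^\tau(\eta)\le L^\tau_\Omega(\eta)\le\lambda\,\Omega(w)L^\tau(\eta).
$$

Take the supremum over $\eta$ and use that $X$ is intrinsic. ∎

The next lemma is the main step.

**Lemma 3.5 (Moving one endpoint).** *For all $p,q\in X$,*

$$
\tau_\Omega(p,q)=\sup_{x\in I^+(p)}\tau_\Omega(x,q)=\sup_{y\in I^-(q)}\tau_\Omega(p,y).
$$

*Proof.* Reversing $\ll$ and $\le$ and swapping the arguments of $\tau$ preserves the hypotheses and exchanges the two identities. It therefore suffices to treat the first supremum, which we call $S$.

If $p\ll x$ and $\tau_\Omega(x,q)>0$, then $\tau_\Omega(x,q)\le\tau_\Omega(p,q)$ by Lemma 3.3(3) and (4). Hence $S\le\tau_\Omega(p,q)$.

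Conversely, let $\gamma\colon[a,b]\to X$ be a causal curve from $p$ to $q$ with $L^\tau_\Omega(\gamma)>0$, so that $p\ll q$. We must show that $S\ge L^\tau_\Omega(\gamma)$. Write $\ell(s,t)=L^\tau_\Omega(\gamma|_{[s,t]})$ and set

$$
c=\inf\{s\in[a,b]:p\ll\gamma(s)\}.
$$

Since $I^+(p)$ is open, we have $c<b$, and either $c=a$ or $\tau(p,\gamma(c))=0$. Lemma 3.3(1), (2) and push-up now give

$$
\ell(c,b)=L^\tau_\Omega(\gamma),\qquad p\ll\gamma(s)\quad\text{for all }s\in(c,b]. \tag{3.2}
$$

Fix $\lambda>1$ and a neighbourhood $V$ of $\gamma(c)$ as in Lemma 3.4. Choose $t\in(c,b)$ with $\gamma([c,t])\subseteq V$, and let $M=\max_{[c,t]}\Omega\circ\gamma$. For $c<s<t$, we obtain from (3.2), Lemma 3.3(3) and (3.1), in this order,

$$
S\ \ge\ \tau_\Omega(\gamma(s),q)\ \ge\ \tau_\Omega(\gamma(s),\gamma(t))+\ell(t,b)\ \ge\ \lambda^{-1}M\,\tau(\gamma(s),\gamma(t))+\ell(t,b).
$$

Let $s\searrow c$. By the lower semicontinuity of $\tau$ and Lemma 3.3(2),

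$$
S\ \ge\ \lambda^{-1}M\,\tau(\gamma(c),\gamma(t))+\ell(t,b)\ \ge\ \lambda^{-1}\ell(c,t)+\ell(t,b)\ \ge\ \lambda^{-1}L^\tau_\Omega(\gamma).
$$

Since $\lambda>1$ was arbitrary, the claim follows. ∎

No subtraction occurs in this proof, so infinite lengths need no separate treatment.

**Theorem 3.6 (Closure).** *Let $X$ be an intrinsic, quasi-strongly causal Lorentzian pre-length space, and let $\Omega,\Omega'$ be conformal factors. Then $X_\Omega$ is an intrinsic, quasi-strongly causal Lorentzian pre-length space, and*

$$
L^{\tau_\Omega}_{\Omega'}=L^\tau_{\Omega\Omega'}. \tag{3.3}
$$

*In particular, $L^{\tau_\Omega}=L^\tau_\Omega$, $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$ and $(\tau_\Omega)_{1/\Omega}=\tau$.*

*Proof.* Axiom (3) of Definition 2.1 is Lemma 3.3(4).

*Lower semicontinuity.* Let $r\ge0$. Applying Lemma 3.5 once in each variable, we see that $\tau_\Omega(p,q)>r$ if and only if $\tau_\Omega(x,y)>r$ for some $x\in I^+(p)$ and $y\in I^-(q)$. Hence

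$$
\{\tau_\Omega>r\}=\bigcup_{(x,y):\ \tau_\Omega(x,y)>r}I^-(x)\times I^+(y),
$$

and this set is open.

*Reverse triangle inequality.* Let $x\le y\le z$. If $\tau_\Omega(x,y)$ and $\tau_\Omega(y,z)$ are both positive, Lemma 3.3(3) applies. Otherwise it suffices to bound each of them by $\tau_\Omega(x,z)$. This follows from Lemma 3.5, because $I^-(y)\subseteq I^-(z)$ and $I^+(y)\subseteq I^+(x)$ by push-up.

Thus $X_\Omega$ is a Lorentzian pre-length space. It has the same topology and causal curves as $X$, so it is quasi-strongly causal.

*Lengths.* Fix a causal curve $\gamma$ and $\lambda>1$. By the Lebesgue number lemma, there is a partition $\sigma_0$ each of whose intervals is mapped by $\gamma$ into one of the sets $V$ of Lemma 3.4. Let $\sigma=\{t_i\}$ refine $\sigma_0$. Apply (3.1) with $x=\gamma(t_i)$, $y=\gamma(t_{i+1})$ and $w\in\gamma([t_i,t_{i+1}])$. Multiplying by $\Omega'(w)$, maximising over $w$ and summing over $i$ gives

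$$
\lambda^{-1}V^\tau_{\Omega\Omega',\sigma}(\gamma)\le V^{\tau_\Omega}_{\Omega',\sigma}(\gamma)\le\lambda\,V^\tau_{\Omega\Omega',\sigma}(\gamma). \tag{3.4}
$$

Take the infimum over these $\sigma$, using Lemma 3.3(1) in both $X$ and $X_\Omega$, and let $\lambda\searrow1$. This proves (3.3), and taking suprema over curves gives $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$. The choice $\Omega'=1$ shows that $L^{\tau_\Omega}=L^\tau_\Omega$ and that $X_\Omega$ is intrinsic. The choice $\Omega'=1/\Omega$ gives the last identity. ∎

### 3.4 The conformal equivalence relation

By an *isomorphism* of Lorentzian pre-length spaces we mean a homeomorphism under which the relations $\ll$, $\le$ and the time separation functions correspond. In these terms, [MMSZ25, Def. 3.17] reads as follows.

**Definition 3.7 (Conformal relation).** Let $X,Y$ be intrinsic, quasi-strongly causal Lorentzian pre-length spaces. We write $X\sim Y$ if there are a conformal factor $\Omega$ on $X$ and an isomorphism $\iota\colon X_\Omega\to Y$.

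**Theorem 3.8.** *The relation $\sim$ is an equivalence relation.*

*Proof.* Reflexivity holds because $X_1=X$. Let $\iota\colon X_\Omega\to Y$ be an isomorphism and $\omega$ a conformal factor on $Y$. The map $\gamma\mapsto\iota\circ\gamma$ is a bijection between causal curves, and it matches the sums of Definition 3.2 for the factors $\omega\circ\iota$ and $\omega$. By Theorem 3.6, $\iota$ is therefore also an isomorphism

$$
X_{\Omega\cdot(\omega\circ\iota)}=(X_\Omega)_{\omega\circ\iota}\longrightarrow Y_\omega .
$$

For $\omega=1/(\Omega\circ\iota^{-1})$, the left-hand side is $X$, so $\iota^{-1}$ shows that $Y\sim X$. If instead $\omega$ is such that there is an isomorphism $\kappa\colon Y_\omega\to Z$, then $\kappa\circ\iota$ shows that $X\sim Z$. ∎

## 4 Application to spaces without a causality condition

The proof of the main result is now complete. Since the axioms for $\tau_\Omega$ were reduced to (1.1), they hold under any other hypothesis that yields this formula.

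**Proposition 4.1.** *Let $X$ be an intrinsic Lorentzian pre-length space in which every point has a neighbourhood $V$ with $\tau<\infty$ on $V\times V$. Then $X_\Omega$ is an intrinsic Lorentzian pre-length space for every conformal factor $\Omega$.*

*Proof.* The proof of Lemma 3.5 does not use quasi-strong causality up to and including (3.2). From there, choose $t\in(c,b)$ with $\tau(\gamma(c),\gamma(t))<\infty$. For $c<s<t$,

$$
0\le\tau(\gamma(c),\gamma(s))\le\tau(\gamma(c),\gamma(t))-\tau(\gamma(s),\gamma(t)).
$$

By lower semicontinuity, the right-hand side tends to $0$ as $s\searrow c$. Hence $\ell(c,s)\to0$ by Lemma 3.3(2). By (3.2),

$$
L^\tau_\Omega(\gamma)=\ell(c,s)+\ell(s,b)\le\ell(c,s)+S,
$$

so $L^\tau_\Omega(\gamma)\le S$ and (1.1) holds. The axioms follow exactly as in Theorem 3.6.

For intrinsicness we argue as in [MMSZ25, Prop. 3.9]. Every causal curve $\gamma$ from $p$ to $q$ satisfies $L^\tau_\Omega(\gamma)\le L^{\tau_\Omega}(\gamma)\le\tau_\Omega(p,q)$, by additivity and by the trivial partition, respectively. Now take the supremum over $\gamma$. ∎

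In contrast, the rule for successive changes can fail in this generality.

**Example 4.2.** On the Euclidean plane, set $\tau((t,x),(t',x'))=\max(t'-t,0)$. Let $p\ll q$ mean $\tau(p,q)>0$, and let $p\le q$ mean that $p\ll q$ or $p=q$. This is an intrinsic Lorentzian pre-length space with finite $\tau$.

Suppose that $\Omega$ depends only on $x$ and attains its maximum at $x_0$. A causal curve between timelike related points can spend all but an arbitrarily small part of its time on the line $x=x_0$. Hence $\tau_\Omega=(\max\Omega)\,\tau$. For $\Omega=2+\sin x$ we obtain $\tau_\Omega=3\tau$ and $(\tau_\Omega)_{1/\Omega}=3\tau_{1/\Omega}=3\tau\ne\tau$.

## 5 Outlook

Discontinuous conformal factors on Minkowski space have recently been used to build examples of Lorentzian length spaces [BGG26]. Continuity of $\Omega$ is used in an essential way in Lemma 3.4, whereas the passage from (1.1) to the axioms needs only Lemma 3.3(3) and (4). It would be interesting to determine for which discontinuous factors (1.1) remains true.

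## References

[BGG26] S. Burgos, L. García-Heveling and M. Graf, *On the affine parametrization of null geodesics in low regularity*, arXiv:2608.24609 (2026).

[KS18] M. Kunzinger and C. Sämann, *Lorentzian length spaces*, Ann. Global Anal. Geom. 54 (2018), 399–447.

[Lin23] E. Ling, *A lower semicontinuous time separation function for $C^0$ spacetimes*, arXiv:2308.10182 (2023).

[MMSZ25] M. Manzano, K. Mosani, C. Sämann and O. Zoghlami, *Conformal transformations of metric spaces and Lorentzian pre-length spaces*, arXiv:2512.05842 (2025).

[O'N83] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.
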